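# Optimal Codes for Random Affine Network Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Error control in random affine network coding (RANC) relies on codes on affine subspaces. Gadouleau and Goupil determined the maximum cardinality of these codes up to a constant factor, and gave a Johnson bound in terms of constant-dimension codes. In this paper, we determine the maximum exactly for long packets. For codewords of rank $k$ and minimum distance $k-1$, we prove that the Johnson bound is attained for every sufficiently large packet length. For any other distance, we prove that it is attained under a set of divisibility conditions, which omits two of those required by the existence theorem for $q$-Steiner systems. We also characterize the large lengths for which perfect affine codes exist, and show that no matroid with the same number of packets and the same growth of flats has larger codes. Our main tool is a decomposition theorem for nearly complete families of subspaces, which we prove by absorption.

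## I. Introduction

In noncoherent network coding, the network preserves only the closure of the transmitted packets. This closure is a linear subspace for random linear network coding [1]. Gadouleau and Goupil [2] extended this model to flats of arbitrary matroids and introduced RANC, where the flats are the affine subspaces of $\mathrm{GF}(q)^n$. Their central coding problem is to determine $A(\mathcal A(q,n),k,d)$, the maximum number of affine subspaces of rank $k$ at pairwise distance at least $d$.

For $2k\le n+1$, they proved that this number lies between $q^{(n-k+1)(k-d+1)}$ and $K_q^{-1}$ times that value, where $K_q=\prod_{i\ge1}(1-q^{-i})$. Denoting the projective geometry of rank $n$ as $\mathcal L(q,n)$, they also obtained the Johnson bound

$$A(\mathcal A(q,n),k,d)\le q^{n-k+1}A(\mathcal L(q,n),k-1,d).\tag{1}$$

Their codes are optimal for $d=k$, and the case $d=1$ is trivial. We hence assume $2\le d\le k-1$, and we write

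$$s=k-d,\qquad P(n,k,d)=q^{n-k+1}{n\brack s}\Big/{k-1\brack s}.$$

The right hand side of (1) is at most $P(n,k,d)$.

Later results on projective codes carry over to affine codes by deleting a hyperplane. For fixed $q,k,d$, the theorem of Blackburn and Etzion [3] thus gives $A(\mathcal A(q,n),k,d)\sim P(n,k,d)$. The existence theorem of Keevash, Sah, and Sawhney [4] gives the exact value $P(n,k,d)$ for large $n$, provided that

$$ {k-1-i\brack s-i}\ \text{ divides }\ {n-i\brack s-i}\tag{2}$$

for all $-1\le i\le s-1$. Zumbrägel [5] observed that the translates of a $q$-Steiner system form an affine Steiner system. However, parallel blocks are at distance $1$, so this construction does not correct errors. He asked whether an affine Steiner system without parallel blocks exists for $q=2$, $n=6$, $k=3$.

We prove that **(1) is an equality for all large $n$ satisfying (2) for $1\le i\le s-1$** (Theorem 2). The consequences are as follows.

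- First, the hypothesis is empty for $d=k-1$. The problem is then reduced, for every large $n$, to partial spreads, and this yields closed formulas. For $k=3$ and $d=2$ we obtain the exact value for all large $n$, whereas [4] only covers $n\equiv0,2\pmod 6$.
- Second, for every $d$ and large $n$, the value $P(n,k,d)$ is attained if and only if (2) holds for $0\le i\le s-1$. The resulting codes are affine Steiner systems without parallel blocks.
- Third, these codes are optimal not only for RANC, but among all matroids on at most $q^n$ packets whose flats grow by a factor at least $q$ with each unit of rank.

The natural conjecture is that (1) is an equality for all large $n$. We do not prove it when $d\le k-2$ and (2) fails for some $i\ge1$. In that case we only show that the ratio of the two sides is $1-O(q^{-n})$.

Our main tool is a decomposition theorem for nearly complete families of subspaces (Theorem 1). The authors of [4] remark that their theorem should extend to pseudorandom families, but do not carry this out. Our proof follows the outline of Delcourt and Postle [6], as streamlined by Keevash [7] for set systems. The exchanges and their gluing are adapted from [4], [7], and the regularization step is from [8]. Counting generators modulo an integer in a sparse random family, and repairing the gaps with independent copies, are ideas of [4]. We implement them differently, by composing random linear maps (Lemma 4), which makes the proof short.

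Section II collects the definitions and the results we cite. Section III gives general bounds. The decomposition theorem is proved in Section IV and applied to affine codes in Section V. Section VI discusses what remains open.

## II. Preliminaries

### A. Matroid codes and packings

Two flats $f,g$ of rank $k$ of a matroid $\mathcal M$ are at distance $\mathrm{rk}(f\cup g)-k$; this is the modified lattice distance of [2]. The maximum number of flats of rank $k$ at pairwise distance at least $d$ is denoted as $A(\mathcal M,k,d)$.

Let $V=\mathrm{GF}(q)^n$. A *$(t,k)$-packing* of $V$ is a set of $k$-dimensional subspaces ($k$-spaces) such that each $t$-space lies in at most one of them. Its *leave* is the set of $t$-spaces which lie in none. A packing with empty leave is a *Steiner system*. The codes of rank $k$ and distance at least $d$ in $\mathcal L(q,n)$ are the $(k-d+1,k)$-packings of $V$.

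Let $V^+=V\oplus\mathrm{GF}(q)$. We identify the affine subspace $x+U$ of $V$ with the subspace of $V^+$ spanned by $(x,1)$ and $U$. The codes of rank $k$ and distance at least $d$ in $\mathcal A(q,n)$ are then the $(s+1,k)$-packings of $V^+$ with no member contained in $V$. The codewords through a given point form a code in the quotient by that point, and (1) follows by double counting.

We shall use Gabidulin codes [9] in the following form. Let $B$ be a $k$-space of $Z=\mathrm{GF}(q^m)$ and let $t<k$. The linearized polynomials of $q$-degree less than $t$ restrict bijectively to the linear maps from any $t$-space of $B$ to $Z$. Their graphs hence form a $(t,k)$-packing of $B\oplus Z$ which covers exactly the $t$-spaces meeting $0\oplus Z$ trivially. The same holds for any coset of this space of polynomials.

### B. Cited results

**(R1)** [4] Fix $q$, $1\le t<k$, and $\lambda\ge1$. If $n$ is large and ${k-i\brack t-i}$ divides $\lambda{n-i\brack t-i}$ for all $0\le i<t$, then there is a set of $k$-spaces of $V$ covering each $t$-space exactly $\lambda$ times. The divisibility conditions are necessary.

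**(R2)** [10] If $n>\kappa$, $b=n\bmod\kappa$, and $\kappa>\frac{q^b-1}{q-1}$, then $A(\mathcal L(q,n),\kappa,\kappa)=\frac{q^n-q^{\kappa+b}}{q^\kappa-1}+1$.

**(R3)** [11] The square inclusion matrix of the $t$-spaces against the $k$-spaces of $\mathrm{GF}(q)^{k+t}$ is nonsingular over $\mathbb Q$.

**(R4)** [12, Theorem 1.2] Let $r\ge2$, $0<\eta<1$, $\gamma=\eta/(50r^2)$, and let $D$ be large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1-\eta}$, and at most $\exp(D^{\gamma^2})$ hyperedges. Consider at most $\exp(D^{\gamma^2})$ nonnegative weight functions $\omega$ on the hyperedges, each with total weight $\omega(\mathcal H)\ge D^{1+\eta}\max\omega$. Then some matching has weight $(1\pm D^{-\gamma})\omega(\mathcal H)/D$ for all of them.

We also use the Chernoff bound, including its standard version for adapted sequences: if $0\le X_i\le b$ and the conditional expectations of the $X_i$ given the past always sum to at most $\mu$, then $\Pr\{\sum X_i\ge2\mu\}\le e^{-\mu/(3b)}$.

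## III. General bounds

We first show that $P(n,k,d)$ bounds the codes of a wide class of protocols. The hypothesis of Proposition 1 says that a random packet of a flat escapes any given proper subflat with probability at least $1-q^{-1}$, as it does in RANC.

*Proposition 1 (Packing bound for matroids):* Let $\mathcal M$ be a simple matroid on at most $q^n$ elements. Suppose that for $1\le i<k$, each flat of rank $i+1$ is at least $q$ times as large as each of its subflats of rank $i$. Then $A(\mathcal M,k,d)\le P(n,k,d)$.

*Proof:* Choose elements $x_1,\dots,x_{s+1}$ successively, each uniformly outside the closure of its predecessors, and let $F_i$ be the closure of the first $i$. By submodularity, at most one codeword contains them all. A given codeword $f$ contains $x_1$ with probability at least $q^{k-1-n}$. If $F_i\subseteq f$, then $|f|\ge q^{k-i}|F_i|$ and $|F_i|\ge q^{i-1}$, so $f$ contains $x_{i+1}$ with probability at least

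$$\frac{(q^{k-i}-1)|F_i|}{q^n-|F_i|}\ge\frac{q^{k-1}-q^{i-1}}{q^n-q^{i-1}}.$$

The product of these bounds is $1/P(n,k,d)$. ∎

Proposition 2 records what follows from (R1) by standard arguments.

*Proposition 2 (Deleting a hyperplane):* For all parameters,

$$A(\mathcal A(q,n),k,d)\ge\frac{q^{n+1}-q^{n+1-k}}{q^{n+1}-1}\,A(\mathcal L(q,n+1),k,d).\tag{3}$$

For fixed $q,k,d$, we have $A(\mathcal A(q,n),k,d)=(1-O(q^{-n}))P(n,k,d)$.

*Proof:* The fraction in (3) is the probability that a $k$-space is not contained in a random hyperplane, which proves (3).

Let $t=s+1$. The conditions of (R1) with $\lambda=1$ hold in every dimension congruent to $k$ modulo the order of $q$ modulo $\prod_{j\le k}(q^j-1)$. We can hence write $V^+=V_0\oplus Z$, where $k\le\dim Z=O(1)$ and $V_0$ has a Steiner system. Replace each of its members $B$ by the Gabidulin packing of $B\oplus Z$. This covers every $t$-space meeting $Z$ trivially exactly once, and the other $t$-spaces form a proportion $O(q^{-n})$. Finally, the fraction in (3) multiplied by ${n+1\brack t}/{k\brack t}$ equals $P(n,k,d)$. ∎

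This argument loses a number of codewords exponential in $n$. Exact values require control of the leave, to which we now turn.

## IV. Decomposition of dense families of subspaces

### A. Notation and statement

In this section, $q$ and $1\le t<k$ are fixed, $n$ is large, and $N=q^n$. We refer to $t$-spaces as *edges* and to $k$-spaces as *blocks*. A block contains $r={k\brack t}$ edges.

Sets of edges are identified with their indicator vectors. For a subspace $X$, we denote the set of its edges as $\partial X$. Let $\Lambda=\Lambda(V)$ be the lattice spanned by the vectors $\partial B$ for all blocks $B$ of $V$, and write $J\equiv J'$ if $J-J'\in\Lambda$.

A nonnegative vector is *$\theta$-bounded* if its total weight on the edges through any $(t-1)$-space is at most $\theta N$. Its weight on the edges through a $j$-space is then $O(\theta N^{t-j})$ for all $j<t$.

*Theorem 1 (Decomposition):* There exists $\epsilon>0$ such that for all large $n$, every $\epsilon$-bounded set of edges $L$ with $L\equiv\partial V$ is the leave of a $(t,k)$-packing of $V$.

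We use the parameters

$$\beta=\frac1{100r^2},\qquad\alpha=\frac{\beta}{3r},\qquad\delta=\frac{\alpha}{2r+3},\qquad p=N^{-\alpha}.$$

Implied constants do not depend on $n$ or on $\epsilon$, which is chosen small enough. An event holds *with high probability* if it fails with probability $O(N^{-c})$ for every constant $c$.

By (R3), there is an integer $\Delta\ge2$ such that for any edge $e$ of a $(k+t)$-space $Z$,

$$\Delta e=\sum_{B\subseteq Z}\Psi^{Z,e}_B\,\partial B,\tag{4}$$

where the coefficients are bounded integers. In particular, $\Delta J\equiv0$ for every integer vector $J$.

### B. Extensions and exchanges

Let $F\subseteq W$ be spaces of bounded dimension, let $\phi:F\to V$ be linear and injective, and let $\hat\phi$ be a uniformly random injective extension of $\phi$ to $W$. Let $f\not\subseteq F$ be an edge of $W$ and $j=\dim(f\cap F)$. Then $\hat\phi(f)$ is uniform among the $\Theta(N^{t-j})$ edges which meet $\phi(F)$ exactly in $\phi(f\cap F)$. Therefore, for any $\theta$-bounded set $Y$,

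$$\Pr\{\hat\phi(f)\in Y\}=O(\theta).\tag{5}$$

Lemma 1 performs many such extensions disjointly.

*Lemma 1 (Disjoint extensions):* Fix $F\subseteq W$, a set $\Omega_0$ of edges of $F$ (*root edges*), and a set $\Omega$ of edges of $W$ not contained in $F$ (*new edges*). Suppose that $f\cap F$ lies in a root edge for each $f\in\Omega$. Then there is $c>0$ with the following property.

Let $0<\rho\le1$ and $N^{-1/2}\le\theta\le c\rho^2$. Let $\phi_i:F\to V$ be injections such that $\sum_i\phi_i(\Omega_0)$ is $\theta$-bounded, and for each $i$ let a proportion at least $\rho$ of the injective extensions of $\phi_i$ be declared permitted. Let $Y$ be a $c\rho$-bounded set. Then there are permitted extensions $\hat\phi_i$ such that the sets $\hat\phi_i(\Omega)$ are disjoint from each other and from $Y$, and their union is $O(\theta/\rho)$-bounded.

*Proof:* Choose the $\hat\phi_i$ in order, uniformly among the permitted extensions whose new edges avoid $Y$ and all earlier new edges. Stop if the union ceases to be $C\theta/\rho$-bounded, where $C$ is fixed below. Until then, by (5), a proportion at least $\rho-O(c\rho+C\theta/\rho)\ge\rho/2$ of all extensions is available, provided $c$ is small in terms of $C$.

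Fix an edge $g$ of $V$ and $f\in\Omega$, and let $j=\dim(f\cap F)$. Only $O(\theta N^{t-j})$ indices $i$ satisfy $\phi_i(f\cap F)\subseteq g$. For each of them, $\hat\phi_i(f)=g$ has conditional probability $O(N^{j-t}/\rho)$. Hence the conditional expected numbers of new edges through a given $(t-1)$-space sum to at most $C_0\theta N/\rho$, where $C_0$ does not depend on $C$ or $c$. Take $C=2C_0$. By the Chernoff bound, with high probability the process does not stop. ∎

Unless stated otherwise, we apply Lemma 1 with all extensions permitted and $\rho=1$.

An *exchange* is a pair of packings $\Upsilon^+,\Upsilon^-$, in a space of bounded dimension, which cover the same edges. We need two kinds.

*Lemma 2 (Exchanges):*

(a) There is an exchange with a block $B^+\in\Upsilon^+$ which meets every block of $\Upsilon^-$ in dimension at most $t$.

(b) There is an exchange with blocks $B^\pm\in\Upsilon^\pm$ such that $B^+\cap B^-$ is an edge, and every covered edge meets $B^++B^-$ in a subspace of $B^+$ or of $B^-$.

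*Proof:* For (a), work in $\mathrm{GF}(q^k)^2$. Let $\Upsilon^+$ consist of the graphs of the linearized polynomials of $q$-degree less than $t$, and $\Upsilon^-$ of the graphs of the monic ones of $q$-degree $t$. Let $B^+$ be the graph of $0$. A monic polynomial of $q$-degree $t$ has a kernel of dimension at most $t$.

For (b), take a copy $\Upsilon_1^\pm$ of (a) in a space $W_1$. Fix an edge $e$ of $B^+$ and let $B_1\in\Upsilon_1^-$ contain it. Take a second copy $\Upsilon_2^\pm$ in a space $W_2$ with $W_1\cap W_2=B_1$, whose distinguished block is $B_1$. Let $B^-\in\Upsilon_2^-$ contain $e$. Then

$$\Upsilon^+=\Upsilon_1^+\cup(\Upsilon_2^+\setminus\{B_1\}),\qquad\Upsilon^-=(\Upsilon_1^-\setminus\{B_1\})\cup\Upsilon_2^-$$

is an exchange. Since $B^+\cap W_2=B^-\cap W_1=e$, the modular law shows that $B^++B^-$ meets $W_1$ in $B^+$ and $W_2$ in $B^-$. Every covered edge lies in $W_1$ or in $W_2$. ∎

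### C. Sparse generating families

A *$p$-random set* contains each edge independently with probability $p$.

*Lemma 3 (Random sets):* Let $L$ be an $\epsilon$-bounded set and let $K$ be $p$-random. With high probability:

(a) $K$ is $O(p)$-bounded;

(b) every edge lies in $\Omega(p^{r-1}N^{k-t})$ blocks whose other edges belong to $K\setminus L$;

(c) every edge $f$ lies in $O(p^{r-2}N^{k-t})$ blocks in which at most one edge other than $f$ is outside $K$.

*Proof:* Part (a) is the Chernoff bound. Let $F$ be a $j$-space with $t\le j<k$. Each of the $\Theta(N)$ spaces $F'\supset F$ of dimension $j+1$ has $a_j={j+1\brack t}-{j\brack t}$ edges not in $F$, and these sets of edges are pairwise disjoint. By (5), they avoid $L$ for at least half of the spaces $F'$.

Since $p^rN\ge N^{1/2}$, the Chernoff bound gives the following with high probability, for all $F$. The $a_j$ edges all lie in $K\setminus L$ for $\Omega(p^{a_j}N)$ spaces $F'$. They all lie in $K$ for $O(p^{a_j}N)$ spaces. All but one lie in $K$ for $O(p^{a_j-1}N)$ spaces. Parts (b) and (c) follow by building a block one dimension at a time, since $\sum_ja_j=r-1$. ∎

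A first consequence is that every class modulo $\Lambda$ contains a sparse set.

*Corollary 1 (Sparse representatives):* Every integer vector $J$ satisfies $J\equiv L$ for some $O(p)$-bounded set of edges $L$.

*Proof:* Take $K$ as in Lemma 3. By (b), every edge is congruent to a vector supported on $K$. Hence $J\equiv-J'$, where $J'$ is supported on $K$ and has entries in $\{0,\dots,\Delta-1\}$. By Lemma 1, extend $J'_e$ copies of each edge $e$ to blocks $B$ so that the sets $\partial B-e$ are disjoint. Their union is $O(p)$-bounded and congruent to $-J'$. ∎

Lemma 4 is the main step. It generates all the lattice vectors supported on a random set by a sparse family of blocks, without describing the lattice.

*Lemma 4 (Sparse generators):* Let $L$ be an $\epsilon$-bounded set. There are a set $K_0$ satisfying Lemma 3(a),(b) and a list $\mathcal Q_0$ of blocks such that:

(a) every edge lies in $O(N^\delta)$ members of $\mathcal Q_0$;

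(b) the set of edges covered by $\mathcal Q_0$ is $O(pN^\delta)$-bounded;

(c) every vector of $\Lambda$ supported on $K_0$ is, modulo $\Delta$, an integer combination of the $\partial Q$ for $Q\in\mathcal Q_0$.

*Proof:* We work with vectors over $\mathbb Z/\Delta\mathbb Z$. Let $u=\lceil(k+1)/\delta\rceil$ and let $K_0,\dots,K_u$ be independent $p$-random sets.

For $1\le i\le u$ and each edge $e$, choose $B^i_e$ independently and uniformly among the blocks through $e$ whose other edges lie in $K_i$. If there is none, choose it uniformly among all blocks through $e$. Define a linear map by

$$\psi_i(e)=e-\partial B^i_e.$$

With high probability, its image is supported on $K_i$. Let $\mathcal S_i$ be a list of $M=\lceil pN^{t+\delta}\rceil$ uniformly random blocks, independent of each other and of all other choices. The list $\mathcal Q_0$ consists, for each $i$, of $\mathcal S_i$ and of the blocks $B^i_e$ such that $e$ belongs to $K_{i-1}$ or lies in a member of $\mathcal S_i$.

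With high probability, the edges covered by $\mathcal Q_0$ belong to some $K_i$ or lie in a member of some $\mathcal S_i$. The Chernoff bound then gives (b).

For (a), fix an edge $f$ and let $T_i(f)=\{e:f\subseteq B^i_e\}$. Given $K_i$ satisfying Lemma 3(b),(c), the cardinality $|T_i(f)|$ is a sum of independent indicators with mean $O(1/p)$. It is hence $O(1/p)$ with high probability. Now $K_{i-1}$ and $\mathcal S_i$ are independent of $T_i(f)$. The number of members of $T_i(f)$ in $K_{i-1}$ is thus binomial with mean $O(1)$. The number of blocks of $\mathcal S_i$ containing a member of $T_i(f)$ is binomial with mean $O(N^\delta)$. Both are $O(N^\delta)$ with high probability, which proves (a).

We now prove (c). Let $\Gamma$ be the group generated by the $\partial Q$ for $Q\in\mathcal Q_0$. By construction,

$$J-\psi_i(J)\in\Gamma\quad\text{for all }J\text{ supported on }K_{i-1}.\tag{6}$$

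Say that a block $B$ is *$i$-good* if $\psi_i(\partial B)$ lies in the group generated by the $\psi_i(\partial S)$ for $S\in\mathcal S_i$. This group is contained in $\Gamma$, because

$$\psi_i(\partial S)=\partial S-\sum_{e\subseteq S}\partial B^i_e.\tag{7}$$

We claim that any fixed block fails to be $i$-good with probability $O(N^{-\delta})$. The joint distribution of $\psi_i$ and $\mathcal S_i$ is invariant under $\mathrm{GL}(V)$, so we may replace the fixed block by an independent uniformly random one. With high probability, $\psi_i$ takes values in a group of order $\Delta^{|K_i|}$, where $|K_i|=O(pN^t)$. In any list of elements of this group, at most $|K_i|\log_2\Delta$ lie outside the subgroup generated by the others, since each such element strictly enlarges the subgroup generated by its predecessors. By symmetry among the $M+1$ random blocks, the failure probability is $O(pN^t/M)=O(N^{-\delta})$.

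Fix a block $B$, and let $J_0=\partial B$ and $J_i=\psi_i(J_{i-1})$. Identity (7) holds for every block. It expresses $J_{i-1}$ as a signed sum of at most $(r+1)^{i-1}$ vectors $\partial B'$, where the blocks $B'$ are determined by $\psi_1,\dots,\psi_{i-1}$. Conditionally on the earlier rounds, these blocks are all $i$-good with probability $1-O(N^{-\delta})$, and then $J_i\in\Gamma$.

All $u$ rounds thus fail with probability $O(N^{-k-1})$. There are at most $N^k$ blocks, so we may fix the random choices so that every $B$ has a successful round and all the high-probability events above hold. Once $J_i\in\Gamma$, applying (6) repeatedly gives $J_u\in\Gamma$. Hence $\psi=\psi_u\circ\dots\circ\psi_1$ maps $\Lambda$ into $\Gamma$.

Finally, if $J\in\Lambda$ is supported on $K_0$, then $J-\psi(J)\in\Gamma$ by (6), and so $J\in\Gamma$. ∎

### D. The absorber

We now turn signed combinations into packings. A set of edges is *decomposable* if it is the set of edges covered by some packing.

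*Lemma 5 (Absorber):* Let $L$ and $K_0$ be as in Lemma 4, and let $R=K_0\setminus L$. There is a decomposable $O(N^{-\delta})$-bounded set $A$, disjoint from $L\cup R$, such that $A\cup L'$ is decomposable for every subset $L'\subseteq R$ with $L'\equiv0$.

*Proof:* Let $X$ be the set of edges in $K_0$ or covered by $\mathcal Q_0$. By Lemma 4, any such $L'$ equals $\sum_Qc_Q\partial Q+\Delta J$, where $0\le c_Q<\Delta$ and $J$ is supported on $X$ with entries $O(N^\delta)$. By Lemma 1, extend each $e\in X$ to a $(k+t)$-space $Z_e$, with disjoint sets of new edges. Each edge then lies in at most two of these spaces.

Form two identical lists $\mathcal Q^+$ and $\mathcal Q^-$, consisting of $\Delta$ copies of $\mathcal Q_0$ and $O(N^\delta)$ copies of every block of every $Z_e$. By (4), we can write

$$L'=\sum_{P\in\Phi^+}\partial P-\sum_{Q\in\Phi^-}\partial Q\tag{8}$$

for sublists $\Phi^\pm$ of $\mathcal Q^\pm$. Each edge lies in at most $m=O(N^\delta)$ entries of each list. The edges of $K_0$ and of these entries, which we call *old*, form an $O(pN^\delta)$-bounded set.

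The absorber is built in two rounds, each an application of Lemma 1. In each round, the new edges avoid $L$, the old edges, and all edges used before.

*Round 1.* For each $P\in\mathcal Q^+$, place a copy of exchange (a) with $B^+=P$. For each $Q\in\mathcal Q^-$, consider every map $\sigma$ assigning to each edge $e$ of $Q$ an entry $\sigma(e)\in\mathcal Q^+$ containing $e$. For each such $\sigma$, place a separate copy with $B^+=Q$. There are at most $m^r$ maps for each $Q$, so Lemma 1 applies with $\theta=O(pN^{(r+2)\delta})$.

In such a copy, each edge $e$ of $B^+$ lies in its own block of $\Upsilon^-$, whose other edges are new. We call this block *near*, and denote it as $P_e$ or $Q^\sigma_e$. The other blocks of $\Upsilon^-$ are *far*, and all their edges are new.

*Round 2.* Consider each triple $(Q,\sigma,e)$, and let $P=\sigma(e)$. The blocks $P_e$ and $Q^\sigma_e$ have no common edge other than $e$, so their intersection is $e$. Place a copy of exchange (b) with $B^+=P_e$ and $B^-=Q^\sigma_e$. The root edges are those of $B^+$ and $B^-$, and Lemma 2(b) gives the hypothesis of Lemma 1. A near block occurs in at most $m^r$ triples, so we can take $\theta=O(pN^{(2r+2)\delta})=O(N^{-\delta})$.

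Let $\mathcal N$ consist of the following blocks:

1. the blocks of $\Upsilon^+\setminus\{B^+\}$ in the copy of each $P\in\mathcal Q^+$;
2. the far blocks in the copy of each pair $(Q,\sigma)$;
3. the blocks of $\Upsilon^+\setminus\{B^+\}$ in the copy of each triple $(Q,\sigma,e)$.

Blocks of types 1 and 2 only use new edges of their own copy. The blocks of type 3 for $(Q,\sigma,e)$ use the new edges of their copy and the edges of $Q^\sigma_e$ other than $e$. These last edges lie in no far block and in no other near block. Hence $\mathcal N$ is a packing. The set $A$ of edges that it covers is $O(N^{-\delta})$-bounded and avoids $L\cup R$.

Now consider (8). Since $L'\ge0$, for each edge $e$ we can map the entries of $\Phi^-$ containing $e$ injectively to the entries of $\Phi^+$ containing $e$. This defines a map $\sigma$ for each $Q\in\Phi^-$. Let us omit the symbol $\partial$, and write $\Sigma^+$ for various sums of blocks with nonnegative coefficients. The exchanges give

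$$\begin{aligned}
P&=\textstyle\sum_eP_e+\Sigma^+-(\text{type 1 blocks of }P),\\
-Q&=-\textstyle\sum_eQ^\sigma_e+\Sigma^+-(\text{type 2 blocks of }(Q,\sigma)),\\
\sigma(e)_e-Q^\sigma_e&=\Sigma^+-(\text{type 3 blocks of }(Q,\sigma,e)).
\end{aligned}$$

Substitute the first two identities in (8). By injectivity, the third identity then removes every negative near block, using each positive near block at most once. Each block of $\mathcal N$ is subtracted at most once, so $A+L'$ is a sum of blocks with nonnegative coefficients. Its entries are $0$ or $1$, hence these blocks form a packing. ∎

### E. Proof of Theorem 1

Take $R$ and $A$ as in Lemma 5, and let $G$ be the set of edges outside $L\cup R\cup A$. The complement of $G$ is $2\epsilon$-bounded.

We first regularize $G$. Let $D_0={n-t\brack k-t}$, and give weight $1/2$ to every block whose edges all lie in $G$. By (5), the total weight at $e\in G$ is $D_0/2-c_e$, where $0\le c_e=O(\epsilon D_0)$. Also by (5), the edge $e$ lies in $z_e=\Theta(N^k)$ spaces $Z$ of dimension $k+t$ with $\partial Z\subseteq G$. For each such pair $(e,Z)$, add $\frac{c_e}{\Delta z_e}\Psi^{Z,e}$ to the weights. By (4), the total weight at every edge of $G$ becomes exactly $D_0/2$.

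A block lies in $O(N^t)$ spaces $Z$, so its weight changes by $O(\epsilon D_0N^{t-k})=O(\epsilon)$ and remains in $[0,1]$. Select the blocks independently, with these weights as probabilities. With high probability, every edge of $G$ lies in $(1\pm N^{-1/3})D_0/2$ selected blocks.

The selected blocks form an $r$-uniform hypergraph on $G$ with codegrees $O(N^{k-t-1})$. Apply (R4) with $D=(1+N^{-1/3})D_0/2$ and $\eta=\frac1{2(k-t)}$. For each $(t-1)$-space $S$, use the weight function which counts the edges through $S$ in a block. Its total weight is $\Omega(ND)$, while $D^\eta=O(N^{1/2})$. We obtain a packing inside $G$ whose set $L_1$ of uncovered edges of $G$ is $O(N^{-\beta})$-bounded.

Next, apply Lemma 1 to extend each edge of $L_1$ to a block, permitting only the blocks whose other edges lie in $R$. Lemma 3(b) gives $\rho=\Omega(p^{r-1})$, and $N^{-\beta}=o(\rho^2)$. We thus cover $L_1$ by edge-disjoint blocks.

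The edges outside $L$ which remain uncovered form a set $A\cup L'$ with $L'\subseteq R$. Since $\partial V-L\equiv0$ and $A\equiv0$, we have $L'\equiv0$. By Lemma 5, $A\cup L'$ is decomposable, which completes the packing. ∎

## V. Optimal codes for the affine geometry

### A. Constant-dimension codes with a small leave

We first show that if only the last divisibility condition fails, then the packing bound is attained up to an additive constant.

*Proposition 3 (Bounded leave):* Fix $q$ and $1\le t<k$. If $n$ is large and ${k-i\brack t-i}$ divides ${n-i\brack t-i}$ for all $1\le i<t$, then $V$ has a $(t,k)$-packing whose leave has $O(1)$ members.

*Proof:* Let $I$ be the set of dimensions $m$ which satisfy the stated conditions and are large enough for the following to hold: $m>k$, and by (R1) every $(m-1)$-space has a Steiner system with parameters $(t-1,k-1)$. For $t=1$, such a system is a single $(k-1)$-space.

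For $m\in I$, we claim that all $m$-spaces $X$ of $V$ have congruent vectors $\partial X$. Let $H$ be a hyperplane of $X$, with a Steiner system $\mathcal D$. The blocks of $X$ which meet $H$ in a member of $\mathcal D$ cover each edge of $X$ not in $H$ exactly once. Hence

$$\partial X\equiv\partial H-q^{m-k}\sum_{U\in\mathcal D}\partial U.$$

The right hand side does not depend on $X\supset H$. Any two $m$-spaces are joined by a sequence in which consecutive spaces share a hyperplane, so the claim follows.

Associate to $m\in I$ the vector of $\ell$-adic valuations of ${m-i\brack t-i}$, for all $0\le i<t$ and all primes $\ell$ dividing $\Delta$. By Dickson's lemma, there is a finite set $I_0\subseteq I$ such that the vector of any $n\in I$ is coordinatewise at least that of some $m\in I_0$.

Let $\lambda$ be the largest divisor of $\prod_{i<t}{m-i\brack t-i}$ coprime to $\Delta$. Then ${m-i\brack t-i}$ divides $\lambda{n-i\brack t-i}$ for all $0\le i<t$. There are finitely many pairs $(m,\lambda)$, so (R1) shows that for large $n$, the vector $\lambda\,\partial V$ is a sum of vectors $\partial X$ with $\dim X=m$.

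Since $\lambda$ is invertible modulo $\Delta$, we obtain $\partial V\equiv\partial X_1+\dots+\partial X_c$ for some $0\le c<\Delta$ and arbitrary $m$-spaces $X_j$. Choose them to meet pairwise trivially, and apply Theorem 1. ∎

### B. From constant-dimension codes to affine codes

The translates of a constant-dimension code have the cardinality required by (1), but they contain parallel codewords. Proposition 4 uses them only to verify the congruence in Theorem 1.

*Proposition 4 (Extension):* Fix $q$, $2\le d\le k-1$, and $h\ge0$. Let $n$ be large, and let $\mathcal C$ be an $(s,k-1)$-packing of $V$ whose leave has at most $h$ members. Then $\mathcal A(q,n)$ has a code of rank $k$, minimum distance at least $d$, and cardinality $q^{n-k+1}|\mathcal C|$.

*Proof:* We use the notation of Section IV in $V^+$ for the parameters $(s+1,k)$. We write $\partial'$ and $\Lambda'$ for the corresponding objects in $V$ with parameters $(s,k-1)$. Edges and blocks of $V^+$ are *affine* if they are not contained in $V$. We write $J\sim J'$ if $J-J'$ is congruent to a vector supported on the edges of $V$.

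Let $X$ be a coset of a subspace $V_1\subseteq V$. For an $s$-space $S\subseteq V_1$, let $\tau_X(S)$ be the sum of the affine edges $x+S$ contained in $X$, and extend $\tau_X$ linearly. For a $(k-1)$-space $U\subseteq V_1$, the vector $\tau_X(\partial'U)$ is the affine part of the sum of $\partial(x+U)$ over the translates of $U$ in $X$. Therefore,

$$\tau_X(J)\sim0\quad\text{for all }J\in\Lambda'(V_1).\tag{9}$$

Let $L_0$ be the leave of $\mathcal C$. Then $\partial'V-L_0\in\Lambda'(V)$, and (9) gives

$$\partial V^+\sim\tau_V(\partial'V)\sim\tau_V(L_0).$$

The set $\tau_V(L_0)$ consists of whole parallel classes, so it need not be $\epsilon$-bounded. We now spread its directions.

Let $W$ be the span of $L_0$, of dimension at most $hs$, and let $w=\lceil4/\epsilon\rceil$. Choose $g_1,\dots,g_w\in\mathrm{GL}(V)$, with $g_1$ the identity, such that the sum $W^*=\sum_jg_jW$ is direct. Each $g_jL_0$ is the leave of $g_j\mathcal C$, so $g_jL_0-L_0\in\Lambda'(V)$.

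These relations already hold in a subspace of bounded dimension. Indeed, up to isomorphism there are finitely many configurations $(W^*,g_1L_0,\dots,g_wL_0)$, regardless of $n$. For each configuration whose relations hold in some ambient space, fix one such space. For large $n$, the fixed space of our configuration embeds in $V$ by a map extending the identification of $W^*$. Its image $V_1$ has bounded dimension, and $g_jL_0-L_0\in\Lambda'(V_1)$ for all $j$.

Assign to each coset $X$ of $V_1$ an index $j(X)\in\{1,\dots,w\}$, so that each index is used for a proportion at most $2/w$ of the cosets. Let

$$L_1=\sum_X\tau_X(g_{j(X)}L_0).$$

This is a set of $q^{n-s}|L_0|$ affine edges, and $L_1\sim\tau_V(L_0)$ by (9). An $s$-space of $V^+$ not contained in $V$ lies in at most $h$ members of $L_1$. An $s$-space of $V$ belongs to at most one set $g_jL_0$, so it lies in at most $2q^{n-s}/w$ members. Hence $L_1$ is $\epsilon/2$-bounded.

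We now have $\partial V^+-L_1\equiv J$ for a vector $J$ supported on the edges of $V$. By Corollary 1 applied in $V$, we can replace $J$ by an $O(p)$-bounded set $L_2$ of edges of $V$. By Theorem 1, $L_1\cup L_2$ is the leave of an $(s+1,k)$-packing of $V^+$.

The affine blocks of this packing form a code with minimum distance at least $d$. They cover exactly the affine edges outside $L_1$, whose number is

$$q^{n-s}\Big({n\brack s}-|L_0|\Big)=q^{n-s}{k-1\brack s}|\mathcal C|.$$

Each affine block contains $q^{k-1-s}{k-1\brack s}$ affine edges, so there are $q^{n-k+1}|\mathcal C|$ of them. ∎

### C. Exact values

Combining the two propositions yields our main result.

*Theorem 2 (The Johnson bound is exact):* Fix $q$ and $2\le d\le k-1$. For all large $n$ satisfying (2) for $1\le i\le s-1$,

$$A(\mathcal A(q,n),k,d)=q^{n-k+1}A(\mathcal L(q,n),k-1,d)=P(n,k,d)-O(q^n).$$

*Proof:* By Proposition 3 with parameters $(s,k-1)$, a largest $(s,k-1)$-packing of $V$ has a leave of bounded size. This gives the second equality. Proposition 4 applied to that packing, together with (1), gives the first. ∎

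For $d=k-1$ there is no condition on $n$, and (R2) makes the value explicit.

*Corollary 2 (Distance $k-1$):* Fix $q$ and $k\ge3$. For all large $n$,

$$A(\mathcal A(q,n),k,k-1)=q^{n-k+1}A(\mathcal L(q,n),k-1,k-1).$$

If $b=n\bmod(k-1)$ satisfies $\frac{q^b-1}{q-1}<k-1$, this equals $q^{n-k+1}\Big(\frac{q^n-q^{k-1+b}}{q^{k-1}-1}+1\Big)$. In particular, for all large $n$,

$$A(\mathcal A(q,n),3,2)=\begin{cases}q^{n-2}\,\dfrac{q^n-1}{q^2-1}&\text{if }n\text{ is even},\\[2ex] q^{n-2}\Big(\dfrac{q^n-q^3}{q^2-1}+1\Big)&\text{if }n\text{ is odd}.\end{cases}$$

We finally characterize perfect affine codes, that is, those attaining the bound of Proposition 1.

*Corollary 3 (Perfect affine codes):* Fix $q$ and $2\le d\le k-1$. For large $n$, we have $A(\mathcal A(q,n),k,d)=P(n,k,d)$ if and only if (2) holds for $0\le i\le s-1$. In that case, $\mathcal A(q,n)$ maximizes $A(\mathcal M,k,d)$ over all matroids $\mathcal M$ satisfying the hypotheses of Proposition 1.

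*Proof:* If the conditions hold, (R1) provides a Steiner system with parameters $(s,k-1)$ in $V$, to which we apply Proposition 4. Conversely, if the value $P(n,k,d)$ is attained, then (1) forces such a Steiner system to exist, and the conditions follow. The last statement is Proposition 1. ∎

A perfect code covers every affine subspace of rank $s+1$ exactly once, and has no parallel codewords since $d\ge2$. Affine Steiner systems without parallel blocks therefore exist for all large admissible $n$. The particular case $n=6$ raised in [5] is not settled by our method.

## VI. Conclusion

We have shown that the Johnson bound of Gadouleau and Goupil gives the exact maximum cardinality of codes for RANC in a wide range of cases. Table I compares these cases with what follows from earlier work.

| Range of $i$ for which (2) is assumed | $A(\mathcal A(q,n),k,d)$ for large $n$ | Source |
|---|---|---|
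| $-1\le i\le s-1$ | $P(n,k,d)$ | [4] and (3) |
| $0\le i\le s-1$ | $P(n,k,d)$, and only in this case | Corollary 3 |
| $1\le i\le s-1$ (all $n$ if $d=k-1$) | $q^{n-k+1}A(\mathcal L(q,n),k-1,d)$ | Theorem 2 |
| no assumption | $(1-O(q^{-n}))P(n,k,d)$ | [4] and Proposition 2 |

TABLE I. Maximum cardinality of affine codes for fixed $q$, $k$, and $d$.

Three questions remain. First, equality in (1) is open when $d\le k-2$ and (2) fails for some $i\ge1$. The leave of an optimal constant-dimension code then grows with $n$, and the proof of Proposition 4 no longer spreads its directions. Second, our arguments give no explicit threshold on $n$, and do not treat ranks $k$ proportional to $n$. Third, our codes are not explicit. The affine liftings of Gabidulin codes in [2] are smaller, but they can be decoded efficiently, and optimal codes with this property have yet to be found.
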